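# The exact logarithm in the conditional sampling discretization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Prymak, Shadrin, Temlyakov and Tikhonov proved that the $L_q$ norm on an $N$-dimensional space can be discretized with $O(B^qN\log^2(2BN))$ equally weighted points if the entropy numbers of its unit ball in the uniform norm are at most $B(N/k)^{1/q}$. We find the exact order of the number of points needed. It is $BN\log N$ for $q=1$, $B^qN(\log N)^{1-q/2}$ for $1<q<2$, and $B^qN$ for $q\ge2$. Random points attain these bounds, and the lower bounds hold for all point sets. We also show that for $q>2$ the Nikol'skii inequality $\|f\|_\infty\le(2N)^{1/q}\|f\|_q$ does not imply equal-weight discretization with $O(N)$ points: $N(\log N)^{1-o(1)}$ points may be necessary.

## 1. Introduction

Let $(\Omega,\mu)$ be a probability space and let $1\le q<\infty$. Let $X$ be an $N$-dimensional real or complex space of bounded measurable functions on $\Omega$. Write $\|f\|_\infty=\sup_\Omega|f|$ and $X^q=\{f\in X:\|f\|_q\le1\}$. We seek points $\xi^1,\dots,\xi^m$, with repetitions allowed, such that

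$$C_1\|f\|_q^q\le\frac1m\sum_{\nu=1}^m|f(\xi^\nu)|^q\le C_2\|f\|_q^q\qquad(f\in X).\tag{D}$$

Let $e_k(X^q)$ be the infimum of the $t$ for which $X^q$ is covered by $2^k$ uniform-norm balls of radius $t$ with centres in $X^q$. The two standard hypotheses are the entropy condition

$$e_k(X^q)\le B(N/k)^{1/q}\qquad(1\le k\le N),\tag{E}$$

where $B\ge1$, and the Nikol'skii inequality

$$\|f\|_\infty\le(KN)^{1/q}\|f\|_q\qquad(f\in X).\tag{N$_q$}$$

Up to constants, (N$_q$) is the case $k=1$ of (E).

### Previous results

The main theorem of [1] says that (E) gives (D) with $C_1=1/2$, $C_2=3/2$ and $m\le C(q)B^qN\log^2(2BN)$. The case $q=1$ is due to Temlyakov [2]. Kosov [3] reduced the exponent of the logarithm to $1$ for $1<q\le2$. To my knowledge, these are the best previous bounds under (E) for $q<2$. See [4] for a survey.

For $q=2$ and fixed $K$, condition (N$_2$) gives $m=O(N)$. This was proved by Limonova and Temlyakov [5], using the theorem of Marcus, Spielman and Srivastava [6].

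For $q>2$, Dai, Kosov and Murasko [7] proved that $C(q)KN\log 2N$ random points suffice under (N$_q$). They showed that this is optimal for independent random points, which does not decide whether $O(KN)$ well-chosen points exist. The logarithm enters their Lemma 2.1 only through an entropy estimate. Their argument therefore also gives $m=O(B^qN)$ under (E) when $q>2$.

Logarithms have recently been removed in several neighbouring problems. With arbitrary weights, $O(N^{\max(1,q/2)})$ points suffice for every subspace [8, 9, 10]. Under (N$_2$) with fixed $K$, the same holds with equal weights [11, 12]. One might thus expect linear bounds under (E) for $q<2$, and under (N$_q$) for $q>2$. We show that both expectations are false.

### Results

Put

$$\alpha(q)=\begin{cases}1,&q=1,\\ 1-q/2,&1<q<2,\\ 0,&q\ge2,\end{cases}
\qquad
\kappa_q(\varepsilon)=\begin{cases}1,&q<2,\\ \log(2/\varepsilon),&q=2,\\ \varepsilon^{2-q},&q>2.\end{cases}$$

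**Theorem 1 (upper bound).** Let $X$ satisfy (E), let $\varepsilon,\delta\in(0,1)$, and let

$$m\ge C(q)\,\varepsilon^{-2}\kappa_q(\varepsilon)\,B^qN\Big[(\log 2N)^{\alpha(q)}+\log\frac1\delta\Big].$$

Then $m$ independent points with distribution $\mu$ satisfy (D) with $C_1=1-\varepsilon$ and $C_2=1+\varepsilon$, with probability at least $1-\delta$.

**Theorem 2 (matching lower bound).** For each $q\ge1$ there is $B_0=B_0(q)$ with the following property. Let $0<C_1\le C_2$ and $N\ge1$. Suppose that $B\ge B_0$ if $q<2$, and that $B\ge B_0(\log2N)^{1/q}$ if $q\ge2$. Then there is an $N$-dimensional space satisfying (E) for which every choice of points obeying (D) has

$$m\ge c(q,C_1,C_2)\,B^qN(\log2N)^{\alpha(q)}.$$

Thus the factor $\log^2(2BN)$ in the main theorem of [1] can be replaced by $(\log2N)^{\alpha(q)}$, and by nothing of smaller order. The optimal exponent is discontinuous at $q=1$.

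**Theorem 3 (the Nikol'skii inequality alone).** Let $q>2$ and $0<C_1\le C_2$. For all $N\ge N_0(q,C_1,C_2)$ and all $K\ge2$, there is an $N$-dimensional space satisfying (N$_q$) for which every choice of points obeying (D) has

$$m\ge c(q,C_1,C_2)\,KN\,\log N\cdot\exp\big(-C(q)\sqrt{\log\log N}\big).$$

So the exponent of the logarithm in [7] is optimal even for freely chosen points, and the linear bound of [5] has no analogue for any $q>2$. The exact order under (N$_q$) remains open within the factor $\exp(C\sqrt{\log\log N})$.

The new results are Theorems 1 and 2 for $1\le q<2$, and Theorem 3. For $q\ge2$, the order $B^qN$ in Theorem 1 is essentially known, as explained above, and Theorem 2 is elementary. We include that range for completeness.

The proof of Theorem 1 refines the sandwiching method of [1]. It uses an adaptive truncation of the kind introduced by Ossiander [13]. It also uses minimal-norm approximants and uniform convexity, as in Talagrand's ellipsoid theorem [14] and van Handel's interpolation method [15]; Kosov [3] applied such methods to discretization. The examples use Kashin subspaces, Riesz products, and the cylinder intersections of Babai, Nisan and Szegedy [16].

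**Conventions.** Constants $C,c$ depend only on $q$ unless indicated otherwise. We write $\alpha=\alpha(q)$. All our examples are real spaces on finite sets, so they belong to the setting of [1].

Let $\mathcal N(T,t)$ be the least number of closed uniform-norm balls of radius $t$, with arbitrary centres, that cover $T$. We use the volumetric bound: in a real normed space of dimension $n$, a ball of radius $R$ is covered by at most $(1+2R/t)^n$ balls of radius $t$.

## 2. Proof of Theorem 1

Assume (E) and put $H=B^qN$.

**Lemma 1.** We have $\|f\|_\infty\le2H^{1/q}$ on $X^q$, and

$$\log\mathcal N(X^q,t)\le5\cdot2^qHt^{-q}\qquad(t>0).$$

*Proof.* If two balls of radius $t$ cover $X^q$, then two of the points $f,0,-f$ lie in the same ball. Hence $\|f\|_\infty\le2e_1(X^q)\le2H^{1/q}$. In particular, $\mathcal N(X^q,t)=1$ for $t\ge2H^{1/q}$.

For $2B\le t<2H^{1/q}$, take $k=\lceil2^qHt^{-q}\rceil\le N$. Then $e_k(X^q)\le t/2$, so $\log\mathcal N(X^q,t)\le k\le2^{q+1}Ht^{-q}$.

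For $t<2B$, first cover $X^q$ by $2^N$ balls of radius $2B$ centred in $X$. The real dimension of $X$ is at most $2N$, so the volumetric bound gives

$$\log\mathcal N(X^q,t)\le N+2N\log(1+4B/t)\le5N(2B/t)^q.\qquad\square$$

Put $t_j=4H^{1/q}2^{-j}$ for $j\in\mathbb Z$.

**Lemma 2.** There are successively finer finite partitions $\mathcal P_0=\{X^q\},\mathcal P_1,\dots$ of $X^q$, and numbers $\ell_j(P)\ge0$ for $P\in\mathcal P_j$, with the following properties. Every cell of $\mathcal P_j$ has uniform diameter at most $t_j$. If $P_j(f)$ denotes the cell containing $f$, then

$$\sum_{P\in\mathcal P_j}e^{-\ell_j(P)}\le2^{-j},\qquad
\sup_{f\in X^q}\sum_{j\ge1}t_j^q\,\ell_j(P_j(f))\le CH(\log2N)^\alpha.\tag{1}$$

*Proof.* We split each cell of $\mathcal P_{j-1}$ into children. Each child receives a cost $w$, in such a way that $\sum e^{-w}\le1/2$ over the children of any one cell. Let $w_j(f)$ be the cost of $P_j(f)$, and put $\ell_j(P_j(f))=\sum_{i=1}^jw_i(f)$.

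The first inequality in (1) then follows by induction. Since $\sum_{j\ge i}t_j^q\le2t_i^q$, for the second it suffices to bound $\sum_jt_j^qw_j(f)$. Let $J=\lceil\log_2(2N)\rceil$.

*Levels $1\le j\le J$.* For $f\in X^q$ define

$$\phi_f(t)=\min\{\|g\|_q:\ g\in X,\ \|g-f\|_\infty\le t\}\in[0,1].$$

Let $f_j$ be a minimizer for $t=t_j/4=t_{j+2}$. For $P\in\mathcal P_{j-1}$, choose $z_P\in P$, and let $g_P$ minimize $\|\cdot\|_q$ on the convex set

$$Q_P=\{g\in X:\|g-z_P\|_\infty\le3t_j\}.$$

If $f\in P$, then $\|f-z_P\|_\infty\le2t_j$. Hence $f_j\in Q_P$. Also $\|g_P-f\|_\infty\le5t_j\le t_{j-3}$, so $\|g_P\|_q\ge\phi_f(t_{j-3})$.

Put $d_j(f)=\|f_j-g_P\|_q$, which is at most $2$. We claim that

$$\sum_{j=1}^Jd_j(f)^q\le CJ^\alpha.\tag{2}$$

For $q=1$ this is immediate. For $q>1$, put $p=\max(2,q)$. Uniform convexity of $L_q$ (Clarkson's inequality for $q\ge2$; see [17] for $q<2$) states that

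$$\Big\|\frac{g+g'}2\Big\|_q^p+c\|g-g'\|_q^p\le\frac{\|g\|_q^p+\|g'\|_q^p}2.$$

The midpoint of $f_j$ and $g_P$ lies in $Q_P$, so its norm is at least $\|g_P\|_q$. Therefore

$$2c\,d_j(f)^p\le\|f_j\|_q^p-\|g_P\|_q^p\le\phi_f(t_{j+2})^p-\phi_f(t_{j-3})^p.$$

The right side telescopes, giving $\sum_{j\le J}d_j(f)^p\le5/(2c)$. Since $1-q/p=\alpha$, Hölder's inequality proves (2).

Let $H_1=5\cdot8^qH$. For each integer $n\ge1$, Lemma 1 gives a covering of

$$g_P+t_j(n/H_1)^{1/q}X^q$$

by at most $e^n$ balls of radius $t_j/4$. Assign to $f\in P$ the integer

$$n=1+\lfloor H_1d_j(f)^qt_j^{-q}\rfloor$$

and one ball of the $n$-th covering that contains $f_j$. Functions with the same integer and the same ball form a child, whose cost is $3n$.

There are finitely many children, because $d_j\le2$. Each has diameter at most $t_j/4+t_j/2+t_j/4=t_j$. The cost condition holds because $\sum_{n\ge1}e^ne^{-3n}<1/2$. By (2),

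$$\sum_{j=1}^Jt_j^qw_j(f)\le3\sum_{j\ge1}t_j^q+3H_1\sum_{j=1}^Jd_j(f)^q\le CHJ^\alpha.$$

*Levels $j>J$.* Each cell of $\mathcal P_{j-1}$ lies in a ball of $(X,\|\cdot\|_\infty)$ of radius $2t_j$. By the volumetric bound it splits into at most $81^N$ children of diameter at most $t_j$. Give each the cost $6N$. Then $81^Ne^{-6N}<1/2$ and $\sum_{j>J}6Nt_j^q\le CH$. $\square$

**Proof of Theorem 1.** Put $\eta=\varepsilon/(3q)$. For $f\in X^q$ let

$$u_j(x)=\inf\{|g(x)|:g\in P_j(f)\}.$$

These functions are measurable, since the cells are separable in the uniform norm. We have $u_0=0$ and $u_j\le u_{j+1}\le|f|\le u_j+t_j$. For $j\ge1$ define

$$\Delta_j=(u_j^q-u_{j-1}^q)\,\mathbf 1_{\{\eta u_{j-1}\le t_{j-1}\}}.$$

This function is nonnegative, and it depends on $f$ only through $P_j(f)$.

Suppose $f(x)\ne0$, and let $\tau$ be the first $j$ with $\eta u_j(x)>t_j$. The indicator in $\Delta_j(x)$ equals $1$ exactly when $j\le\tau$. So $\sum_j\Delta_j(x)=u_\tau(x)^q$. Moreover $u_\tau(x)\ge|f(x)|-t_\tau\ge(1-\eta)|f(x)|$. Hence, everywhere on $\Omega$,

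$$(1-\varepsilon/3)|f|^q\le G_f:=\sum_{j\ge1}\Delta_j\le|f|^q.\tag{3}$$

Wherever $\Delta_j\ne0$, we have

$$|f|\le u_{j-1}+t_{j-1}\le4t_j/\eta,\qquad
\Delta_j\le\min\{|f|^q,\ 2qt_j|f|^{q-1}\}.$$

It follows that

$$\|\Delta_j\|_\infty\le C\varepsilon^{1-q}t_j^q.\tag{4}$$

It also follows that, at every point where $f\neq0$,

$$\sum_{j\ge1}\frac{\Delta_j^2}{t_j^q}
\le|f|^q\Bigg[\sum_{t_j>|f|}\Big(\frac{|f|}{t_j}\Big)^q
+4q^2\sum_{\eta|f|/4\le t_j\le|f|}\Big(\frac{|f|}{t_j}\Big)^{q-2}\Bigg]
\le C\kappa_q(\varepsilon)|f|^q.\tag{5}$$

Where $f=0$, all the $\Delta_j$ vanish.

Write $\mu(g)=\int g\,d\mu$ and $\mu_m(g)=m^{-1}\sum_\nu g(\xi^\nu)$. For a bounded $\Delta\ge0$, Bernstein's inequality gives

$$|\mu_m(\Delta)-\mu(\Delta)|\le\sqrt{\frac{2s\,\mu(\Delta^2)}m}+\frac{s\|\Delta\|_\infty}m$$

with probability at least $1-2e^{-s}$. Apply it to the function $\Delta_j$ of each cell $P\in\mathcal P_j$, $j\ge1$, with $s=s_j(P)=\ell_j(P)+\log(2/\delta)$. By (1), all these inequalities hold simultaneously with probability at least $1-\delta$, and

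$$\Gamma:=\sup_{f\in X^q}\sum_{j\ge1}t_j^qs_j(P_j(f))\le CH\big[(\log2N)^\alpha+\log(1/\delta)\big].$$

On this event, sum over $j$ and use (4), (5) and the Cauchy–Schwarz inequality. For every $f\in X^q$ we obtain

$$|\mu_m(G_f)-\mu(G_f)|\le C\sqrt{\frac{\kappa_q(\varepsilon)\Gamma}m}+C\varepsilon^{1-q}\frac\Gamma m.$$

Since $\varepsilon^{-q}\le C\varepsilon^{-2}\kappa_q(\varepsilon)$, the hypothesis on $m$ makes the right side at most $\varepsilon/3$. For $\|f\|_q=1$, (3) now gives

$$1-\frac{2\varepsilon}3\le\mu_m(|f|^q)\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon.$$

Homogeneity completes the proof. $\square$

## 3. From operators to function spaces

Both lower bounds use the following construction. Fix $0<C_1\le C_2$ and put $D=C_2/C_1$.

**Lemma 3.** Suppose we are given:

- an $n$-dimensional subspace $Y$ of a real $L_q$ space on a finite set, with norm $\|\cdot\|$ and unit ball $Y^q$;
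- a finite set $W$ and a linear map $A:Y\to\mathbb R^W$;
- an $(N-2n)$-dimensional space $Z$ of functions on a finite probability space;
- numbers $\beta>0$ and $M\ge2(n^{q+1}+\beta|W|)$.

Then there is an $N$-dimensional space $X$ on a finite probability space with the following properties.

**(a)** For all $t>0$,

$$\log\mathcal N(X^q,t)\le2^{q+2}Mt^{-q}+\log\mathcal N(AY^q,tM^{-1/q})+\log\mathcal N(Z^q,t/2).$$

**(b)** For $f\in X^q$,

$$\|f\|_\infty^q\le\max\Big\{2^qM,\ M\sup_{y\in Y^q}\|Ay\|_\infty^q,\ 2\sup_{z\in Z^q}\|z\|_\infty^q\Big\}.$$

**(c)** If $m$ points satisfy (D) and $\lambda=M/(C_1m)$, then there are integers $m_x\ge0$, $x\in W$, such that for all $y\in Y$,

$$\beta\sum_{x\in W}|Ay(x)|^q-D\|y\|^q
\le\lambda\sum_{x\in W}m_x|Ay(x)|^q
\le D\Big(\beta\sum_{x\in W}|Ay(x)|^q+\|y\|^q\Big).\tag{6}$$

*Proof.* Write $Y\subset L_q(S,\nu)$, with no null points in $S$. Take an Auerbach basis $b_1,\dots,b_n$, that is, a basis of unit vectors whose coordinate functionals have norm one. Put $F=\sum_i|b_i|$. Then $|y|\le\|y\|F$ and $\|F\|_q\le n$.

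Discard the zeros of $F$. Replace each $y$ by $n^{-1/q}y/F$, and replace $d\nu$ by $nF^q\,d\nu$. This is an isometry, so we may assume that

$$\nu(S)\le n^{q+1},\qquad\|y\|_\infty\le n^{-1/q}\|y\|.$$

Let $\Omega$ be the disjoint union of $S\times\{\pm1\}$, $W$, and the domain $\Omega_Z$ of $Z$. Give $(\omega,\sigma)$ the mass $\nu(\omega)/(2M)$, and give each point of $W$ the mass $\beta/M$. The remaining mass is at least $1/2$. Distribute it on $\Omega_Z$ in proportion to the given measure.

For $y,y'\in Y$ and $z\in Z$, define

$$f_{y,y',z}=\begin{cases}y(\omega)+\sigma y'(\omega)&\text{on }S\times\{\pm1\},\\ Ay&\text{on }W,\\ z&\text{on }\Omega_Z.\end{cases}$$

These functions form a space $X$ of dimension $N$. We have $\frac12(|a+b|^q+|a-b|^q)\ge\max(|a|^q,|b|^q)$. Hence $f_{y,y',z}\in X^q$ implies

$$\|y\|^q\le M,\qquad\|y'\|^q\le M,\qquad\|z\|_q^q\le2.$$

On the first piece such a function is bounded by $R=2(M/n)^{1/q}$. This proves (b).

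The restrictions to the first piece lie in a space of dimension $2n$. The logarithm of their covering number is zero for $t\ge R$. For $t<R$ it is at most $2n\log(1+2R/t)\le4n(R/t)^q=2^{q+2}Mt^{-q}$. Taking products of coverings on the three pieces proves (a).

For (c), let $m_x$ be the multiplicity of $x$ among the points. Condition (D) says that

$$M\|f\|_q^q\le\lambda\sum_\nu|f(\xi^\nu)|^q\le DM\|f\|_q^q.$$

Take $f=f_{y,0,0}$ and $f'=f_{0,y,0}$. Then

$$M\|f\|_q^q=\|y\|^q+\beta\sum_{x\in W}|Ay(x)|^q,\qquad M\|f'\|_q^q=\|y\|^q,\qquad |f|^q-|f'|^q=|Ay|^q\mathbf 1_W.$$

The upper estimate for $f$ gives the right inequality in (6). Subtracting the upper estimate for $f'$ from the lower estimate for $f$ gives the left one. $\square$

## 4. Proof of Theorem 2

In this section, the norms $\|\cdot\|_p$ on $\mathbb R^n$ refer to the uniform probability measure. Let $\mathbb B_n=\{g\in\mathbb R^n:\|g\|_2\le1\}$.

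We use Kashin's theorem [18]: there is an absolute constant $C_0\ge1$ such that, for every $n$, some $n$-dimensional subspace $F_n\subset\mathbb R^{2n}$ satisfies $\|g\|_2\le C_0\|g\|_1$ for all $g\in F_n$.

We also use the standard estimate

$$\log\mathcal N(\mathbb B_n,t)\le C(\gamma)\,n\,t^{-\gamma}\qquad(t>0,\ 0<\gamma<2).\tag{7}$$

To prove it, round the coordinates towards zero to multiples of $t$. The resulting vectors are $tz$ with $z\in\mathbb Z^n$ and $\sum z_i^2\le nt^{-2}$. For every $\theta>0$, the logarithm of their number is at most

$$\theta nt^{-2}+n\log\sum_{k\in\mathbb Z}e^{-\theta k^2}.$$

The last logarithm is $O(\log(1/\theta))$ near $0$ and decays exponentially at infinity. It is therefore at most $C(\gamma)\theta^{-\gamma/(2-\gamma)}$. Taking $\theta=t^{2-\gamma}$ gives (7).

### 4.1. Reduction, and the case $q\ge2$

Let $M\ge2N$ if $q<2$, and let $M\ge3N\log2N$ if $q\ge2$. It suffices to construct, for each such $M$, an $N$-dimensional space with

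$$\log\mathcal N(X^q,t)\le C_*Mt^{-q}\qquad(t>0),\tag{8}$$

where $C_*=C_*(q)$, for which (D) forces $m\ge c(q,C_1,C_2)M(\log2N)^\alpha$.

Indeed, moving the centres into $X^q$ at most doubles the radius. So (8) implies $e_k(X^q)\le2(2C_*M/k)^{1/q}$. We then take $M=B^qN/(2^{q+1}C_*)$ and $B_0^q=3\cdot2^{q+1}C_*$.

In every dimension $n\le N$ there is a space $Z$ with

$$\log\mathcal N(Z^q,t)\le CMt^{-q}\qquad(t>0).\tag{9}$$

For $n=0$ this is trivial. For $q<2$, take $Z=F_n$ and use (7) with $\gamma=q$. For $q\ge2$, take $Z=\mathbb R^n$. Rounding as above then produces integer vectors with $\sum|z_i|\le\sum|z_i|^q\le Nt^{-q}$, and there are at most $(2N+1)^{Nt^{-q}}$ of them.

Take such a $Z$ of dimension $N-1$. Multiply its measure by $1-1/M$, add an atom of mass $1/M$, and adjoin the indicator of this atom to $Z$. The resulting space satisfies (8). Applying (D) to the indicator shows that the atom must be sampled, and then that $1/m\le C_2/M$.

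This proves Theorem 2 for $q\ge2$. It also proves it for $q<2$ when $N$ is bounded in terms of $D$.

### 4.2. A multiscale operator for $q<2$

Let $W_j=\{\pm1\}^j$. Choose a Kashin subspace of $\mathbb R^{W_j}$ of dimension $2^{j-1}$. Let $E_j$ be the span of its mean-zero elements and the constants. Separating a function from its mean, we obtain

$$\mathbf 1\in E_j,\qquad\dim E_j\ge2^{j-1},\qquad\|g\|_2\le3C_0\|g\|_1\quad(g\in E_j).\tag{10}$$

**Lemma 4.** Let $1\le q<2$ and $J\ge1$. There are a subspace $Y$ of an $L_q$ space on a finite set, with $\dim Y\le2^{2J+1}$, and linear maps $A_j:Y\to E_j$, $1\le j\le J$, such that:

1. $\|A_jy\|_2\le3C_0\|y\|$ for all $j$ and $y$.
2. For any $g_j\in E_j$ with $\|g_j\|_\infty\le1$, there is $y\in Y$ with $A_jy=g_j$ for all $j$ and $\|y\|^q\le J^{1-\alpha}$.

*Proof.* Suppose $1<q<2$. Put $n=\sum_{j\le J}\dim E_j\le2^{J+1}$, and let $Y=F_n$ with the $L_q$ norm. Let $(A_1,\dots,A_J)$ be an isometry of $(Y,\|\cdot\|_2)$ onto the Hilbert sum of the $E_j$. Then $\|A_jy\|_2\le\|y\|_2\le C_0\|y\|_q$. In part 2, $\|y\|_q^q\le\|y\|_2^q\le J^{q/2}=J^{1-\alpha}$.

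Suppose $q=1$. For a function $y$ of independent uniform signs $s_1,\dots,s_{2J+1}$, put

$$A_jy=\mathbb E\,[\,s_js_{2j+1}\,y\mid s_{j+1},\dots,s_{2j}\,].$$

This is a function on $W_j$, and $\|A_jy\|_1\le\|y\|_1$. Let $Y=\{y:A_jy\in E_j\text{ for all }j\}$, with the $L_1$ norm. Part 1 follows from (10).

For part 2, take the nonnegative Riesz product

$$y=\prod_{i=1}^J\big(1+s_is_{2i+1}\,g_i(s_{i+1},\dots,s_{2i})\big).$$

In its expansion, the term indexed by a nonempty set $I\subset\{1,\dots,J\}$ is odd in $s_{\min I}$ and odd in $s_{2\max I+1}$. Hence $\|y\|_1=\mathbb Ey=1$.

The map $A_j$ annihilates that term if $\min I<j$ or $\max I>j$. It also annihilates constants. Only the term $I=\{j\}$ remains, so $A_jy=g_j$. In particular, $y\in Y$. $\square$

Let $W$ be the disjoint union of $W_1,\dots,W_J$, and define $Ay=2^{-j/q}A_jy$ on $W_j$. Then

$$\sum_{x\in W}|Ay(x)|^q=\sum_{j=1}^J\|A_jy\|_q^q.\tag{11}$$

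Put $\tau_j=2^{j/q}t$. Use part 1 of Lemma 4, and apply (7) with $\gamma=1/2$ and with $\gamma=1+q/2$. This gives

$$\log\mathcal N(AY^q,t)
\le\sum_{j=1}^J\log\mathcal N\Big(\mathbb B_{2^j},\frac{\tau_j}{3C_0}\Big)
\le Ct^{-q}\sum_{j=1}^J\min\big\{\tau_j^{\,q-1/2},\ \tau_j^{\,q/2-1}\big\}
\le Ct^{-q}.\tag{12}$$

The last constant is independent of $J$, because the $\tau_j$ form a geometric progression and $q-1/2>0>q/2-1$.

### 4.3. The lower bound for $q<2$

Put

$$J=\lfloor\tfrac1{10}\log_2N\rfloor,\qquad L=J^\alpha,\qquad\beta=4D/L,\qquad n=\dim Y.$$

If $N$ is large in terms of $D$, then $J\ge1$, $2n<N$, and

$$n^{q+1}+\beta|W|\le2^{6J+3}+4D\,2^{J+1}\le N\le M/2.$$

Apply Lemma 3 with a space $Z$ satisfying (9). By part (a) and (12), the resulting space satisfies (8).

Suppose $m$ points satisfy (D), and let $\lambda$ and $m_x$ be as in (6). Put

$$m(W_j)=\sum_{x\in W_j}m_x,\qquad\Sigma=\sum_{j=1}^J2^{-j}m(W_j).$$

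First apply Lemma 4 with all $g_j=\mathbf 1$. The right inequality in (6), together with (11), gives

$$\lambda\Sigma\le D(\beta J+J/L)=D(4D+1)J/L.\tag{13}$$

Next let $E_j'=\{g\in E_j:g(x)=0\text{ whenever }m_x>0\}$. Its dimension is at least $2^{j-1}-m(W_j)$. Let $g_j$ be an extreme point of $\{g\in E_j':\|g\|_\infty\le1\}$.

We have $|g_j|=1$ at no fewer than $\dim E_j'$ points. Otherwise a nonzero element of $E_j'$ would vanish at all these points, and we could add and subtract a small multiple of it. Hence

$$\|g_j\|_q^q\ge\tfrac12-2^{-j}m(W_j).$$

Apply Lemma 4 to these $g_j$. For the resulting $y$, the middle sum in (6) is zero. The left inequality gives $\beta(J/2-\Sigma)\le DJ/L$, that is, $\Sigma\ge J/4$.

By (13), $\lambda\le4D(4D+1)/L$. Therefore

$$m=\frac M{C_1\lambda}\ge\frac{MJ^\alpha}{4C_1D(4D+1)}.$$

This completes the proof of Theorem 2. $\square$

## 5. Proof of Theorem 3

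We construct a set system that cannot be sampled both evenly and sparsely. We then realize its indicator functions by vectors of small $L_q$ norm.

Fix integers $1\le h<r$. Let $\mathcal I$ be the family of subsets of $\{1,\dots,r\}$ of size $r-h$. Put

$$k=|\mathcal I|=\binom rh,\qquad d=r\cdot256^k,\qquad[d]=\{1,\dots,d\}.$$

For $z\in[d]^r$, let $z_I$ be its restriction to $I$. For a set $W\subset\{(I,x):I\in\mathcal I,\ x\in[d]^I\}$, put

$$S_z=W\cap\{(I,z_I):I\in\mathcal I\}.$$

Thus $|S_z|\le k$ and $|W|\le kd^r$.

**Lemma 5.** The set $W$ can be chosen so that the following holds. If $R\subset W$ meets every $S_z$ with $|S_z|\ge k/2$, then $|R\cap S_z|>k/2$ for some $z$.

*Proof.* Put $\ell=r-h$ and $\eta=16^{-k}$, so that $\eta^2d=r$. A *cylinder intersection* in $[d]^I$ is a set $Q=\bigcap_{i\in I}Q_i$, where membership in $Q_i$ does not depend on coordinate $i$. There are at most $2^{rd^{\ell-1}}$ such sets.

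Let $V_I$ be a uniformly random subset of $[d]^I$. For a fixed $Q$, Hoeffding's inequality shows that

$$\Big|\sum_{x\in Q}\big(\mathbf 1_{V_I}(x)-\tfrac12\big)\Big|\le\eta d^\ell\tag{14}$$

fails with probability at most $2e^{-2\eta^2d^\ell}=2e^{-2rd^{\ell-1}}$. Since $2(2e^{-2})^{rd^{\ell-1}}<1$, we can fix each $V_I$ so that (14) holds for every cylinder intersection. Put

$$W=\{(I,x):I\in\mathcal I,\ x\in V_I\},\qquad v_I(z)=\mathbf 1_{V_I}(z_I).$$

Let $\mathbb E$ denote the average over $z\in[d]^r$. Fix $I$. For each $I'\ne I$, let $b_{I'}$ be any $\{0,1\}$-valued function of $z_{I'}$. Then

$$\Big|\mathbb E\,\big(v_I-\tfrac12\big)\prod_{I'\ne I}b_{I'}\Big|\le\eta.\tag{15}$$

Indeed, every $I'\ne I$ omits a coordinate of $I$. Once the coordinates outside $I$ are fixed, the product is therefore the indicator of a cylinder intersection, and (14) applies.

Introducing the factors $v_I$ one at a time and using (15), we obtain

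$$\mathbb E\prod_{I\in\mathcal I}v_I\ge2^{-k}-2\eta.$$

Suppose that $|R\cap S_z|\le k/2$ for all $z$. Then $\{I:(I,z_I)\notin R\}$ always has at least $k/2$ elements. This set has at most $2^k$ possible values. So there is $\mathcal J\subset\mathcal I$ with $|\mathcal J|\ge k/2$ and

$$\mathbb E\prod_{I\in\mathcal J}\mathbf 1_{W\setminus R}(I,z_I)\prod_{I\notin\mathcal J}v_I(z)\ge2^{-k}(2^{-k}-2\eta)\ge4^{-k}-\eta.$$

For each $I\notin\mathcal J$ in turn, replace $v_I$ by $1-v_I$. By (15), each replacement changes the average by at most $2\eta$. The final average is at least $4^{-k}-(2k+1)16^{-k}>0$.

Hence there is $z$ with $(I,z_I)\in W\setminus R$ for $I\in\mathcal J$, and $(I,z_I)\notin W$ for $I\notin\mathcal J$. For this $z$ we have $|S_z|\ge k/2$ and $S_z\cap R=\varnothing$, a contradiction. $\square$

The next lemma is the only step that uses $q\ne2$.

**Lemma 6.** Let $q>2$. There is $b=b(q)\ge1$ with the following property. For every $W$ as above, there are a subspace $Y$ of an $L_q$ space on a finite set, with $\dim Y\le d^r$, a linear map $A:Y\to\mathbb R^W$, and vectors $y_z\in Y$, such that

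$$\|Ay\|_\infty\le\|y\|\quad(y\in Y),\qquad Ay_z=\mathbf 1_{S_z},\qquad\|y_z\|^q=b^h\quad(z\in[d]^r).$$

*Proof.* Consider a random variable equal to $2$ with probability $(1+2^{q-1})^{-1}$, and to $-1$ otherwise. Its mean is $(2-2^{q-1})/(1+2^{q-1})\ne0$. Let $U$ be its normalization in $L_q$, and put $U^*=|U|^{q-2}U$. With $q'=q/(q-1)$,

$$\mathbb EUU^*=\|U\|_q=\|U^*\|_{q'}=1,\qquad\mathbb EU^*=0,\qquad a:=\mathbb EU\ne0.$$

Take independent copies $U_{i,\sigma}$ of $U$, for $1\le i\le r$ and $\sigma\in[d]$. Define

$$y_z=a^{-h}\prod_{i=1}^rU_{i,z_i},\qquad
Y=\operatorname{span}\{y_z\},\qquad
Ay(I,x)=\mathbb E\Big[y\prod_{i\in I}U^*_{i,x_i}\Big].$$

Hölder's inequality gives $\|Ay\|_\infty\le\|y\|$. Also $\|y_z\|^q=b^h$ with $b=|a|^{-q}$.

The expectation defining $Ay_z(I,x)$ factors over $i$. Each of the $h$ indices outside $I$ contributes $a$. An index $i\in I$ contributes $1$ if $x_i=z_i$, and $\mathbb EU\cdot\mathbb EU^*=0$ otherwise. Thus $Ay_z=\mathbf 1_{S_z}$. $\square$

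**Proof of Theorem 3.** *Parameters.* Put

$$\Lambda=\frac{\log N}{14(q+1)},\qquad h=\big\lceil\sqrt{\log\Lambda}\,\big\rceil.$$

Let $r$ be the largest integer with $r\binom rh\le\Lambda$. For large $N$ we have $2h\,4^h\le\Lambda$, so $r\ge2h$.

From $(r/h)^h\le k\le\Lambda\le e^{h^2}$ we get $r\le he^h\le e^{2h}$. Maximality of $r$ gives $\Lambda<(r+1)\binom{r+1}h\le4rk$. Hence

$$\frac k{b^h}\ge\frac\Lambda4(e^2b)^{-h}\ge c\,\log N\cdot\exp\big(-C\sqrt{\log\log N}\big).\tag{16}$$

Since $r\le k$, we have $\log d\le7k$. Therefore $d^{r(q+1)}\le e^{7(q+1)\Lambda}=\sqrt N$.

*The space.* Take $W$ from Lemma 5 and $Y,A$ from Lemma 6. Put

$$n=\dim Y,\qquad\beta=4Db^h/k,\qquad M=2^{-q}KN.$$

Since $b^h=N^{o(1)}$ and $K\ge2$, for $N\ge N_0(q,D)$ we have $2n<N$ and

$$n^{q+1}+\beta|W|\le(1+4Db^h)\sqrt N\le M/2.$$

Let $Z$ be the space of all functions on $N-2n$ points with the uniform measure. Then $\|z\|_\infty^q\le N$ on $Z^q$. Apply Lemma 3. By part (b), every $f\in X^q$ has $\|f\|_\infty^q\le\max\{KN,M,2N\}=KN$. So $X$ satisfies (N$_q$).

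*The lower bound.* Suppose $m$ points satisfy (D). Taking $y=y_z$ in (6) gives

$$\beta|S_z|-Db^h\le\lambda\sum_{x\in S_z}m_x\le D(4D+1)b^h\qquad(z\in[d]^r).\tag{17}$$

If $|S_z|\ge k/2$, the left side is positive. So $R=\{x\in W:m_x>0\}$ meets every such $S_z$. By Lemma 5, some $S_z$ contains more than $k/2$ elements of $R$.

The $m_x$ are integers, so for this $z$ the right inequality in (17) gives $\lambda k/2\le D(4D+1)b^h$. Therefore

$$m=\frac M{C_1\lambda}\ge\frac{KN}{2^{q+1}C_1D(4D+1)}\cdot\frac k{b^h}.$$

Together with (16), this proves the theorem. $\square$
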